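# Replication vs. coding at two or three mirror sites: An elementary proof of the cost gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A file of size $h$ is stored at several source nodes and multicast with network coding, and both storage and transmission have linear costs. Huang, Ramamoorthy and Médard showed that forbidding coding at the sources costs nothing when there are two of them. For three sources, they showed that it costs at most $h/2$ units of the cheapest storage, and that this bound is tight. We give a short proof of their result, including its refinement in terms of the I-measure. The proof consists of an exchange argument and a count of copies. It also determines exactly how much uncoded storage three sources need in order to support given flows.

**Index Terms.** Content distribution, minimum cost, network coding, replication.

## I. Introduction

A content provider that operates several mirror sites must decide what each of them should hold. It pays for the space used at the mirrors and for the links that carry the file to the clients. Huang, Ramamoorthy and Médard [1] studied this problem for networks that perform network coding, and compared two storage rules.

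1. *Subset sources:* a source holds pieces of the file as they are.
2. *Coded sources:* a source may hold any function of the file.

A small example shows the difference. Let the file consist of two bits $(a,b)$. Suppose that there are three sources, and that each pair of them has a client who can read one bit from each member of the pair. Coded sources can hold $a$, $b$ and $a\oplus b$, which is three bits in all. With subset sources, each bit has to be stored twice, since otherwise some client cannot reach it. Four bits are then needed, so the loss is half a file. The main result of [1] says that this is the worst case for three sources, whatever the network.

### A. Main Contributions

*1) An elementary proof of the gap bound.* We prove the two-source and three-source results of [1] from the definitions (Theorem 1). The idea is to set aside, for each source, the amount that every terminal downloads from it. If the rest of the file is stored twice, then each terminal can arrange its download by three exchanges.

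*2) An exact storage condition.* Suppose that the rates from source $i$ to the terminals have minimum $\ell_i$ and maximum $u_i$. Coded sources need storage $s_i\ge u_i$. We show that three subset sources need exactly one more inequality, namely $\sum_i(s_i+\ell_i)\ge 2h$ (Lemma 2). Both the bound and its tightness follow from this.

Section II discusses earlier work, and Section III proves the exchange lemma. The optimization problems are stated in Section IV and compared in Section V. Section VI shows tightness, and Section VII concludes.

## II. Background and related work

Lun et al. [2] expressed minimum cost multicast with network coding as a linear program. Jiang [3] included storage costs and showed that coding at the sources gives no gain in generalized tree networks. Milosavljevic et al. [4] minimized the transmission cost when the contents of the sources are given.

The result proved here is due to [1], where it appears as Lemmas 1 and 2, Claim 3, and the example of Section VI. The argument there has four stages:

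1. Subset sources are described by Yeung's I-measure [5].
2. Two programs for subset sources are shown to be equivalent by the max-flow min-cut theorem.
3. An entropy function is attached to a coded solution by means of a multicast code construction.
4. The atoms of that function are adjusted within a further linear program.

The last stage can also be understood through the known list of the eight extremal polymatroids on three elements (see, e.g., [6]). Seven of them describe replication, and the eighth describes $(a,b,a\oplus b)$. That viewpoint still needs an entropy function for the coded solution, and a way of passing from entropy inequalities to downloads. We are not aware of another published proof.

From [1] we keep the plan of fixing the flows and enlarging only the cheapest source. We carry it out directly on the download rates, without the four stages above. Entropy functions enter only because the refined bound of [1] is stated in terms of them.

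The statement of our exchange lemma is classical. It is a special case of Hall's theorem [7], and is essentially the zero-diagonal case of a theorem of Erdős and Minc [8] on matrices with prescribed row and column sums. We include the standard swapping proof, so the argument relies on no outside result.

## III. Preliminaries

As in [1], the file can be divided arbitrarily finely. We identify it with the interval $F=[0,h)$. All subsets of $F$ below are finite unions of half-open intervals, and $|\cdot|$ denotes length. The set of sources is $S=\{1,\dots,n\}$.

**Definition 1.** A *rate vector* is a vector $R\in\mathbb R_{\ge0}^n$ with $\sum_iR_i=h$. A *placement* is a list of sets $X_1,\dots,X_n\subseteq F$. It *serves* $R$ if $F$ can be partitioned into sets $D_i\subseteq X_i$ with $|D_i|=R_i$.

Thus $X_i$ is what source $i$ stores, and $D_i$ is what a terminal downloads from it.

**Lemma 1.** *Let $M_1,\dots,M_n\subseteq F$ be pairwise disjoint. The placement $X_i=F\setminus M_i$ serves every rate vector $R$ such that $R_i+|M_i|\le h$ for all $i$.*

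*Proof.* Start with any partition of $F$ into sets $D_i$ of lengths $R_i$. We repair $D_1,\dots,D_n$ in turn. At step $i$, let $B=D_i\cap M_i$. Since
$$|F\setminus(D_i\cup M_i)|=h-R_i-|M_i|+|B|\ge|B|,$$
there is a set $B'$ outside $D_i\cup M_i$ with $|B'|=|B|$. Exchange $B$ and $B'$: the set $D_i$ takes $B'$ in place of $B$, and each other $D_j$ takes an equally long share of $B$ in place of $D_j\cap B'$.

The lengths are unchanged, and $D_i$ now avoids $M_i$. No other $D_j$ has gained a point of $M_j$, because $B\subseteq M_i$. After $n$ steps, $D_i\subseteq X_i$ for every $i$. ∎

## IV. Problem Formulation

We are given a directed graph with edge capacities $c_e$ and edge costs $f_e\ge0$, sources $S$ with storage costs $d_i\ge0$, and a finite nonempty set $T$ of terminals. Add a node $s^*$ with an edge of infinite capacity to each source.

A *flow solution* consists of numbers $0\le z_e\le c_e$ on the original edges and, for each $t\in T$, a flow of value $h$ from $s^*$ to $t$ that is at most $z_e$ on each original edge $e$. Its transmission cost is $\varphi=\sum_ef_ez_e$. We assume that a flow solution exists.

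Let $R_i^{(t)}$ be the flow for terminal $t$ on the edge $(s^*,i)$. Then $R^{(t)}$ is a rate vector. Put
$$\ell_i=\min_{t\in T}R_i^{(t)},\qquad u_i=\max_{t\in T}R_i^{(t)}.$$

### A. Subset Sources Case

The subset problem is to minimize $\varphi+\sum_id_i|X_i|$ over all flow solutions and all placements that serve every $R^{(t)}$. Denote the optimum by $f_s$.

This is the program ATOM-SUBSET-MIN-COST of [1]. Its variables are the amounts $\alpha_A\ge 0$ of the file stored at exactly the sources in $A$, and each terminal splits $\alpha_A$ among the members of $A$. Given a placement and its partitions, one obtains these numbers by measuring. Conversely, one cuts $F$ into intervals of lengths $\alpha_A$ and subdivides them for each terminal.

A second program in [1], SUBSET-MIN-COST, replaces the requirement of serving by the Slepian–Wolf inequalities
$$\sum_{i\in U}R_i^{(t)}\ \ge\ \Big|F\setminus\bigcup_{i\notin U}X_i\Big|\qquad(U\subseteq S,\ t\in T).\tag{1}$$
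Serving implies (1), since data that is absent outside $U$ must be downloaded from $U$. Every placement that we construct serves the terminals, and our lower bounds use only (1). Our results therefore hold for both programs, and we do not need their equivalence.

### B. Coded Sources Case

The program CODED-MIN-COST minimizes $\varphi+\sum_id_iu_i$ over all flow solutions. Denote the optimum by $f_c$. Taking $U=S\setminus\{i\}$ in (1) gives $|X_i|\ge u_i$, so $f_s\ge f_c$.

The refined bound of [1] refers to a variant, ATOM-CODED-MIN-COST. Along with a flow solution, one chooses a nondecreasing submodular function $H$ on the subsets of $S$, with $H(\emptyset)=0$ and $H(S)=h$, such that
$$\sum_{i\in U}R_i^{(t)}\le H(U)\qquad(U\subseteq S,\ t\in T).\tag{2}$$
These are the Shannon and Slepian–Wolf constraints on the joint entropies of the sources. The cost is $\varphi+\sum_id_iH_i$, where $H_i=H(\{i\})$.

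The optimum of this variant is again $f_c$. Indeed, (2) forces $H_i\ge u_i$, and the feasible choice $H(U)=\min\{h,\sum_{i\in U}u_i\}$ gives equality.

For $n=3$, the I-measure of the central atom is
$$b=H_1+H_2+H_3-H(\{1,2\})-H(\{1,3\})-H(\{2,3\})+h.$$

## V. Cost comparison between the coded case and the subset case

### A. Storage needed by three subset sources

Let $n=3$ and fix a flow solution. A terminal that downloads $\ell_i$ from source $i$ obtains the rest of the file from the other two sources. Hence
$$\ell_i+u_j+u_k\ge h\qquad\text{whenever }\{i,j,k\}=S.\tag{3}$$

**Lemma 2.** *There is a placement with $|X_i|\le s_i$ for $i=1,2,3$ that serves every terminal if and only if*
$$\text{(a)}\ \ s_i\ge u_i\ \text{ for all } i,\qquad\qquad\text{(b)}\ \ \sum_i(s_i+\ell_i)\ge2h.$$

*Proof.* We have already seen that (a) is necessary. Let $P_i$ be the part of the file stored only at source $i$. By (1), the sets $X_i$ cover $F$ and $|P_i|\le\ell_i$. Every point of $F$ is counted at least twice in $\sum_i(|X_i|+|P_i|)$, which gives (b).

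Conversely, assume (a) and (b). Cut three disjoint blocks of lengths $\ell_1,\ell_2,\ell_3$ off the file. Store the $i$th block at source $i$, and let every terminal download it from there. What remains is the same problem with $h-\sum_i\ell_i$, $R_i^{(t)}-\ell_i$ and $s_i-\ell_i$ in place of $h$, $R_i^{(t)}$ and $s_i$. Condition (a) is unchanged, and both sides of (b) drop by $2\sum_i\ell_i$. So we may assume that $\ell_1=\ell_2=\ell_3=0$.

We may also assume that $s_i\le h$. Lowering a larger $s_i$ to $h$ preserves (a), and it preserves (b) because $s_j+s_k\ge h$ by (3).

Now (b) says that $\sum_i(h-s_i)\le h$. We can therefore choose disjoint sets $M_i\subseteq F$ of lengths $h-s_i$. By (a), $R_i^{(t)}+|M_i|\le h$. Lemma 1 shows that the placement $X_i=F\setminus M_i$ serves every terminal. ∎

### B. The gap

Write $d_{\min}=\min_id_i$.

**Theorem 1** (Huang, Ramamoorthy and Médard [1]).

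1. *For two sources, $f_s=f_c$.*
2. *For three sources, $0\le f_s-f_c\le d_{\min}h/2$.*
3. *For three sources, let $b^*$ be the value of $b$ in any optimal solution of ATOM-CODED-MIN-COST. Then $b^*\ge-h/2$ and*
$$f_s-f_c\le d_{\min}\max\{0,-b^*\}.$$
*In particular, $f_s=f_c$ if $b^*\ge0$.*

*Proof.* Recall that $f_s\ge f_c$. In each part we keep the flows of an optimal coded solution, so only the storage cost changes. Number the sources so that $d_1=d_{\min}$.

1) Take $X_1=[0,u_1)$ and $X_2=[h-u_2,h)$. Terminal $t$ cuts the file at $R_1^{(t)}$. It downloads the left part from source 1 and the right part from source 2.

2) Adding the three inequalities (3) gives
$$3h\le\sum_i\ell_i+2\sum_iu_i\le2\sum_i(u_i+\ell_i).\tag{4}$$
Hence $s=(u_1+h/2,\ u_2,\ u_3)$ satisfies (a) and (b), and Lemma 2 gives the bound.

3) Put $p_i=h-H(S\setminus\{i\})\ge0$. By (2), $H_i\ge u_i$ and $p_i\le\ell_i$. The definition of $b$ reads
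$$b^*=\sum_i(H_i+p_i)-2h.$$
Hence $s=(H_1+\max\{0,-b^*\},\ H_2,\ H_3)$ satisfies (a) and (b), and Lemma 2 gives the bound. Finally, submodularity gives $p_i+H_j+H_k\ge h$. Adding these three inequalities as in (4) yields $\sum_i(H_i+p_i)\ge3h/2$, that is, $b^*\ge-h/2$. ∎

Lemma 2 says more than the theorem. For any fixed flows, the least storage cost of three subset sources is exactly
$$\sum_id_iu_i+d_{\min}\max\Big\{0,\ 2h-\sum_i(u_i+\ell_i)\Big\}.\tag{5}$$

## VI. Tightness of the bound

Fix any $h>0$ and any storage costs $d_1,d_2,d_3$. For each pair of sources, take a terminal joined to both of them by edges of capacity $h/2$.

Every flow solution saturates all six edges, so the transmission cost is the same under both storage rules. The rate vectors are the three permutations of $(0,h/2,h/2)$. Thus $\ell_i=0$ and $u_i=h/2$, and (5) gives
$$f_s-f_c=d_{\min}h/2.$$
The bounds in parts 2 and 3 of Theorem 1 are therefore attained.

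The same count shows that the gap can be large when there are many sources, as conjectured in [1]. It is the familiar comparison of replication with MDS coding on a combination network (cf. [9]). Take $n=k^2$ sources with $d_i=1$. For each set of $k$ sources, take a terminal joined to them by edges of capacity $h/k$. The coded storage cost is $kh$. By (1), any $k$ subset sources must cover the file, so each point is stored at least $n-k+1$ times. The gap is thus at least $(n-2k+1)h=(\sqrt n-1)^2h$.

## VII. Conclusions and Future work

For three sources, the entire cost of forbidding coded storage comes from one requirement: data that is not always downloaded from the same source must be stored twice. Lemma 2 shows that meeting this requirement is also enough, and the results of [1] follow from it in a few lines. It would be interesting to find a comparable description for four sources, and to determine the exact worst-case gap for $n$ sources with unequal storage costs.

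## Appendix: The I-measure of subset sources

Theorem 1 of [1] relates subset sources to nonnegative I-measures. We did not use it, but it also has a short proof.

Let $Y_1,\dots,Y_n$ be random variables of finite entropy. Index the atoms by the nonempty sets $A\subseteq S$, so that atom $A$ belongs to exactly the variables $Y_i$ with $i\in A$. The I-measure [5] assigns to the atoms the numbers $\mu_A$ that satisfy
$$\sum_{A:\,A\cap U\ne\emptyset}\mu_A=H(Y_i:i\in U)\qquad(U\subseteq S).\tag{6}$$

**Proposition 1.** *Let $Z_1,\dots,Z_m$ be independent and of finite entropy, and let $Y_i=(Z_j:j\in V_i)$. Put $A_j=\{i:j\in V_i\}$. Then*
$$\mu_A=\sum_{j:\,A_j=A}H(Z_j)\ \ge\ 0.$$
*Every family of nonnegative atom values $\alpha_A$ arises in this way.*

*Proof.* By independence, the displayed numbers satisfy (6). The system (6) has at most one solution. Indeed, subtracting its equation for $S\setminus U$ from its equation for $S$ determines $\sum_{A\subseteq U}\mu_A$, and hence determines $\mu_U$ by induction on $|U|$.

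For the last assertion, take independent variables $W_A$ with $H(W_A)=\alpha_A$, and put $Y_i=(W_A:i\in A)$. ∎
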